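\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\lspace}{(\mathcal{E},\mathcal{L},\mathcal{B})}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Labelled space $C^*$-algebras as global crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C^*$-algebra of a normal labelled space is the crossed product of its tight spectrum by a partial action of a free group. In the unital case we determine which finitely generated groups, apart from the virtually cyclic ones, have a global action that can replace this partial action. If the labelled space is countable and the algebra is also simple and purely infinite, we determine all such groups.
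\end{abstract}

\maketitle

\section{Introduction}

De Castro and van Wyk proved that the $C^*$-algebra of a normal labelled space is a partial crossed product $C_0(\mathsf T)\rtimes\F$, where $\mathsf T$ is the tight spectrum and $\F$ is the free group on the alphabet, and that the isomorphism comes from an isomorphism of groupoids \cite[Theorems 4.8 and 5.5]{CW}. The result has since been extended to generalized Boolean dynamical systems \cite{CK} and rephrased for Deaconu--Renault groupoids \cite{St}. Their simplicity criterion is now known without countability assumptions \cite{CaK}. For graphs, Li observed that $\F$ may be replaced by a metabelian quotient \cite{Li}. In all of these results the action is partial.

We ask when it can be made global. Say that a group $\Gamma$ \emph{realizes} a labelled space if the groupoid of the labelled space is the transformation groupoid of a global action of $\Gamma$ on $\mathsf T$. The labelled space algebra is then isomorphic to $C_0(\mathsf T)\rtimes\Gamma$, by a map fixing $C_0(\mathsf T)$. Enveloping actions \cite{Ab} always give a global model up to Morita equivalence, but they enlarge the space. We assume throughout that $\mathsf T$ is compact, that is, that the algebra is unital.

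The closest earlier work starts from the group. Spielberg showed that boundary actions of free products of cyclic groups give Cuntz--Krieger algebras \cite{Sp}. By the classification of Matsumoto and Matui \cite{MM}, these groups also realize the irreducible shifts of finite type that have the same invariants as the boundary action. Suzuki computed the $K$-theory of many further actions of virtually free groups \cite{Su}. If the space may be changed, every unital UCT Kirchberg algebra is a partial crossed product over the Cantor set \cite{BK}, and $\mathcal O_\infty$ is a global crossed product over the Hilbert cube \cite{CHS}. These results do not decide whether a given labelled space is realized by a given group.

Theorem \ref{thm:main} decides this for every finitely generated group that is not virtually cyclic. The alphabet must be finite, the group must be virtually free, the shift must satisfy a branching condition, and a certain linear equation must have a non-degenerate solution. Together these conditions are sufficient. Simplicity is not assumed, and sinks and sources are allowed.

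For a simple purely infinite algebra over a finite alphabet, the list of realizing groups depends only on $(K_0,[1],K_1)$, and Theorem \ref{thm:simple} gives it explicitly. The list is non-empty if and only if
\[
[1]\text{ has finite order},\qquad\text{and}\qquad K_1\neq0\ \text{ or }\ [1]\in2K_0 .
\]
Theorem \ref{thm:infinite} determines all realizing groups of a countable labelled space with a simple purely infinite algebra and an infinite alphabet. It follows, for instance, that the groupoid of $\mathcal O_n$ comes from a global action exactly when $n$ is finite and even. Outside the simple purely infinite case, we do not treat virtually cyclic or infinitely generated groups.

The sufficiency statements are topological analogues of Hjorth's theorem that an ergodic treeable equivalence relation of integer cost comes from a free action of a free group \cite{Hj}. The proofs borrow Krieger's markers \cite{Kr}, a cancellation argument of Cuntz \cite{Cu}, a counting lemma for derivation trees \cite{Es}, and the paradoxical towers of \cite{GGKN}. We prove the versions that we need.

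Section \ref{s:prelim} fixes notation. Section \ref{s:flow} extracts the necessary conditions from a global action, and Section \ref{s:global} constructs an action from them. Sections \ref{s:simple} and \ref{s:infinite} treat simple algebras over finite and infinite alphabets. Section \ref{s:examples} gives examples.

\section{Preliminaries}\label{s:prelim}

\subsection{The shift on the tight spectrum}
A \emph{system} $(X,\sigma)$ is a compact totally disconnected Hausdorff space $X$ with a local homeomorphism $\sigma\colon U\to X$ defined on an open subset $U$. Points outside $U$ are \emph{terminal}. If $\sigma^ny=x$ with $n\ge0$, then $y$ is a \emph{descendant} of $x$ at depth $n$. The Deaconu--Renault groupoid of the system \cite{Re1} is
\[
G=\{(x,k-l,y):\sigma^kx=\sigma^ly\},\qquad r(x,n,y)=x,\quad s(x,n,y)=y .
\]

Let $\lspace$ be a normal labelled space over an alphabet $\mathcal A$, with compact tight spectrum $\mathsf T$. The partial action of \cite{CW} is generated by homeomorphisms $\phi_a\colon V_{a^{-1}}\to V_a$, $a\in\mathcal A$, where the $V_a$ are disjoint, non-empty, compact and open. Put $X=\mathsf T$, $U=\bigsqcup_aV_a$, and $\sigma=\phi_a^{-1}$ on $V_a$. By \cite{BCM} and \cite[Section 5]{CW}, $G$ is the groupoid of the partial action and $C^*\lspace\cong C^*(G)$. This is all that we use about labelled spaces. Note that $U$ is compact if and only if $\mathcal A$ is finite.

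For a local homeomorphism $\pi$, write $\pi_*$ for summation over the fibres. Put
\[
\partial=\sigma_*-1\colon C_c(U,\Z)\to C(X,\Z),\qquad K_0=\operatorname{coker}\partial,\qquad K_1=\ker\partial .
\]
These are the $K$-groups of $C^*(G)$, and $[1]$ is the class of the unit \cite{Ka}. The group $K_1$ is free, being a subgroup of the free abelian group $C(X,\Z)$.

A \emph{basis} of $G$ is an open set $B\subseteq G$ such that every non-unit arrow is given by a unique reduced word in the elements of $B$ and their inverses. The arrows $\epsilon_x=(\sigma x,-1,x)$, $x\in U$, form a basis. Hence $G^x=r^{-1}(x)$ is a tree in which $g$ is adjacent to the arrows $g\epsilon_y^{\pm1}$. It contains the rooted subtree $\Cone(x)=\{(x,-n,y):\sigma^ny=x\}$, which is all of $G^x$ when $x$ is terminal. Two vertices of a rooted tree are \emph{incomparable} if neither lies on the path from the other to the root.

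\begin{definition}
A group $\Gamma$ \emph{realizes} $G$, or $\lspace$, if $G\cong X\rtimes\Gamma$ for some global action of $\Gamma$ on $X$.
\end{definition}

Equivalently, there is a continuous homomorphism $\kappa\colon G\to\Gamma$ that is bijective on every $G^x$; the bisections $\kappa^{-1}(\gamma)$ then define the action. The isotropy groups of $G$ embed in $\Z$. Finite subgroups of $\Gamma$ therefore act freely and have clopen fundamental domains. When $G$ is second countable and topologically principal, realization is equivalent to the existence of an isomorphism $C^*(G)\cong C(X)\rtimes_r\Gamma$ preserving $C(X)$ \cite{Re2}.

\begin{lemma}\label{lem:orbit}
Suppose that $x_0=x$, that $\sigma x_{n+1}=x_n$ for all $n$, and that $x_1,x_2,\dots$ lie in a compact subset of $U$. Then the closure of the set of descendants of $x$ contains a $G$-orbit.
\end{lemma}

\begin{proof}
Let $y$ be a cluster point of $(x_n)$. Every $\sigma^ly$ is defined and is again a cluster point. If an open set $O$ meets the orbit of $y$, then some open set $\sigma^k(O)$ contains some $\sigma^ly$, and hence some $x_n$. So $O$ contains a descendant of $x$.
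\end{proof}

\subsection{Types}
Let $G$ be an ample groupoid with compact unit space $X$. Functions $p,q\in C(X,\N)$ have the same \emph{type} if $p=s_*\phi$ and $q=r_*\phi$ for some $\phi\in C_c(G,\N)$. The types form a commutative monoid, preordered by $p\le p+q$. Its Grothendieck group is $H_0(G)$, which is $K_0$ for the groupoid of a system. We write $[Y]$ for the type, or the class, of a clopen set $Y$. The \emph{amplification} $G_p$ is the pull-back of $G$ to $\{(x,j):1\le j\le p(x)\}$. Up to isomorphism it depends only on the type of $p$.

A type is \emph{large} if it dominates every type. For example, $[Y]$ is large if $Y$ meets every orbit and $2[Y]\le[Y]$.

\begin{lemma}[cf.\ \cite{Cu}]\label{lem:large}
If a large type exists, then the large types map bijectively onto $H_0(G)$.
\end{lemma}

\begin{proof}
Let $w$ be large, write $w=2w+d$, and put $e=w+d$. Then $e$ is large, and $p+e=p$ for every large $p$. For every type $c$ there is $c'$ with $c+c'=e$. If $p,q$ are large and $p+c=q+c$, adding $c'$ gives $p=q$. The class $c_1-c_2$ is represented by the large type $e+c_1+c_2'$.
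\end{proof}

\subsection{Sections}
Suppose that $U$ is compact. A \emph{section} is a clopen set $Y$ that meets every forward orbit $\{\sigma^nx:n\ge0\}$. It contains the terminal points, and the hitting times are bounded by compactness. The first return map $\sigma_Y$ is defined on $Y\cap U$, and the groupoid of $(Y,\sigma_Y)$ is $G|_Y$. Since $Y$ meets every orbit, the inclusion identifies the types, the groups $K_0$, and the amplifications of the two systems.

The map $\sigma$ is a trivial finite covering over each set of a fine enough clopen partition. Finite choices involving the preimages of a point can therefore be made locally constant, and we always make them so.

\subsection{Virtually free groups}\label{ss:groups}
Let $\Gamma$ be finitely generated, virtually free and not virtually cyclic. It acts cocompactly, without inversions and with finite stabilizers, on a locally finite tree $\T$ without leaves \cite{DD}. For an oriented edge $\tilde e$, the \emph{half-tree} $\T_{\tilde e}$ is the set of vertices on the side of its origin. Every half-tree contains two disjoint half-trees. It also contains a translate of every other half-tree, because the action on the ends is a strong boundary action \cite{LS}.

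Let $\mathsf V$ and $\E$ be the vertices and oriented edges of $\Gamma\backslash\T$, with origin $o$, terminus $t$ and reversal $e\mapsto\bar e$. Fix an orientation $\E^+$, and lifts $\tilde v$ of the vertices, with stabilizers $\Gamma_v$. Let $|\Gamma_e|$ be the order of the stabilizer of a lift of $e$. Then $i(e)=|\Gamma_{t(e)}|/|\Gamma_e|$ lifts of $e$ end at each lift of $t(e)$.

Let $P$ be the abelian group generated by $\E$ and a symbol $*$, with relations $e+\bar e=*$. It is free on $\E^+\cup\{*\}$. Define
\[
\rho_v=\sum_{t(e)=v}i(e)\,e-*\ \in P,\qquad M=P/\langle\rho_v:v\in\mathsf V\rangle .
\]
Let $\Delta$ be the abelian group with generators $\delta_v$ and relations $\sum_v\lambda(\rho_v)\delta_v=0$ for $\lambda\in\Hom(P,\Z)$. Explicitly, the relations are
\begin{equation}\label{eq:Delta}
i(e)\delta_{t(e)}=i(\bar e)\delta_{o(e)}\quad(e\in\E^+),\qquad
\sum_{e\in\E^+}i(e)\delta_{t(e)}=\sum_{v\in\mathsf V}\delta_v .
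\end{equation}
The element $\delta=|\Gamma_v|\delta_v$ does not depend on $v$. Over $\mathbb Q$, the last relation says that $\delta$ is annihilated by the Euler characteristic of $\Gamma$, which is negative. Thus $\Delta$ is finite and the $\rho_v$ are linearly independent. Consequently $\Delta=\operatorname{Ext}(M,\Z)$, and $M$ has rank
\[
b=|\E^+|-|\mathsf V|+1=\dim H_1(\Gamma;\mathbb Q).
\]

\section{The flow of a global action}\label{s:flow}

This section derives the necessary conditions. In the definition and the lemma, $(X,\sigma)$ is a system with $U$ compact, and $\Gamma$ is as in Section \ref{ss:groups}.

\begin{definition}
The system is \emph{branching} if, for some $m\ge1$, the range $\Omega$ of $\sigma^m$ contains all terminal points and every point of $\Omega$ has at least two $\sigma^m$-preimages in $\Omega$.

A \emph{flow} is a continuous map $f\colon X\to M$ with $\sigma_*f=f$ on $X$ and $f=*$ on $X\setminus U$. It is \emph{generating} if its values on each $G$-orbit generate $M$.
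\end{definition}

Lift a flow $f$ to a continuous map $F\colon X\to P$ with $F=*$ on $X\setminus U$. There are unique $\zeta_v\in C(X,\Z)$ such that
\begin{equation}\label{eq:zeta}
\sigma_*F-F=\sum_v\zeta_v\rho_v .
\end{equation}
Changing the lift changes each $\zeta_v$ by an element of the range of $\partial$. Hence $z_v(f)=[\zeta_v]\in K_0$ is well defined. The coefficient of $e\in\E^+$ in \eqref{eq:zeta} gives $i(e)z_{t(e)}(f)=i(\bar e)z_{o(e)}(f)$. It follows that
\[
u(f)=|\Gamma_v|\,z_v(f)\in K_0
\]
does not depend on $v$.

\begin{lemma}\label{lem:restrict}
The restriction of a flow $f$ to a section $Y$ is a flow with the same classes $z_v$. It is generating if $f$ is.
\end{lemma}

\begin{proof}
Iterating $\sigma_*f=f$ shows that $f(x)$ is the sum of $f$ over the first points of $Y$ met on the paths that descend from $x$. So $f|_Y$ is a flow, and its values on an orbit generate the same group as those of $f$. Extend a lift of $f|_Y$ to $X\setminus Y$ by the same sums. This gives a lift of $f$ whose functions $\zeta_v$ vanish off $Y$ and agree on $Y$ with those of $f|_Y$.
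\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that a group $\Gamma$ realizes $\lspace$. Then $\Gamma$ is finitely generated if and only if $\mathcal A$ is finite, and in that case $\Gamma$ is virtually free. If moreover $\Gamma$ is not virtually cyclic, then the shift is branching and there is a generating flow $f$ with $u(f)=[1]$.
\end{proposition}

\begin{proof}
Let $\kappa\colon G\to\Gamma$ be the associated homomorphism. If $U$ is compact, the finitely many elements $\kappa(\epsilon_x)$ generate $\Gamma$. If a finite set $S$ generates $\Gamma$, then the compact set $\kappa^{-1}(S)$ generates $G$. Its reduced words involve only a compact part of the basis, so $U$ is compact. In this situation the bijections $\kappa\colon G^x\to\Gamma$ are bi-Lipschitz, uniformly in $x$. A finitely generated group quasi-isometric to a tree is virtually free \cite{An}.

Assume now that $\Gamma$ is not virtually cyclic. Choose a clopen fundamental domain $D_v$ for each $\Gamma_v$. Let $p_x(\gamma\tilde v)$ be the unique $g\in G^x$ with $\kappa(g)\in\gamma\Gamma_v$ and $s(g)\in D_v$. The maps $p_x\colon\T\to G^x$ are quasi-isometries with uniform constants. They satisfy $p_x(\kappa(g)w)=g\,p_{s(g)}(w)$ for $g\in G^x$.

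Quasi-isometries of trees preserve centres of ideal triangles up to bounded error. So there is $R$ such that every vertex of every $G^x$ is within distance $R$ of a vertex with three infinite branches. If $\Cone(x)$ has a vertex at depth $R$, it contains the $R$-ball around that vertex. It therefore has two vertices at depth $2R+1$ with infinite cones. Terminal points have infinite cones, so the system is branching with $m=2R+1$.

The integer functions on the vertices of $\T$ that change across only finitely many edges form a free abelian group. A basis consists of the constant $1$ and one half-tree for each unoriented edge. Hence there is an additive $\Gamma$-invariant map $\Phi$, from the vertex sets with finite edge boundary to $P$, such that $\Phi(\T)=*$ and $\Phi(\T_{\tilde e})=e$. It satisfies $\Phi(\{\tilde v\})=-\rho_v$.

Put $A(x)=p_x^{-1}(\Cone(x))$. The edge boundary of $A(x)$ lies in a ball that does not depend on $x$, so only finitely many sets occur. Membership of a given vertex in $A(x)$ is locally constant in $x$. Thus $F(x)=\Phi(A(x))$ is continuous, and it equals $*$ at terminal points. We have
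\[
A(x)=\{\tilde v:x\in D_v\}\sqcup\bigsqcup_{\sigma y=x}\kappa(\epsilon_y)A(y),
\]
so $\sigma_*F-F=\sum_v1_{D_v}\rho_v$. The image $f$ of $F$ in $M$ is therefore a flow, and $u(f)=|\Gamma_v|[D_v]=[1]$.

Every orbit contains a point $x$ with infinite cone. Then $A(x)$ contains a half-tree, and so it contains $\T_{\tilde e}$ for some lift $\tilde e$ of any given $e$. Since $p_x$ induces a homeomorphism of the spaces of ends, $\T_{\tilde e}$ differs by a finite set from a finite disjoint union of sets $\kappa(g)A(s(g))$ with $g\in\Cone(x)$. So $e$ is a sum of values of $f$ on the orbit of $x$, and $f$ is generating.
\end{proof}

\section{The labelled space $C^*$-algebra as a global crossed product}\label{s:global}

We now prove the converse. The plan is to add and remove vertices until the trees $G^x$ become copies of $\T$, using the flow to label the edges. The first two lemmas provide a section in which the preimages of every point can be grouped with prescribed sums.

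\begin{lemma}[cf.\ \cite{Kr}]\label{lem:marker}
For every $L\ge1$, a one-sided full shift over a finite alphabet has a clopen subset $W$ that meets every forward orbit and has the following property. For each $w\in W$ there is a letter $\ell(w)$ occurring in $w$ such that every word $\alpha$ with $1\le|\alpha|\le L$ and $\alpha w\in W$ ends in $\ell(w)$.
\end{lemma}

\begin{proof}
Let $W_1$ be the set of sequences whose first $3L$ letters have a period at most $L$. Let $u_1,\dots,u_k$ be the words of length $3L$ with no such period. Mark positions of a sequence in $k$ rounds. In round $j$, mark each position where $u_j$ begins, unless a position within distance $L$ was marked in an earlier round. Distinct marks are more than $L$ apart, and every occurrence of a word $u_j$ is within distance $L$ of a mark. Beyond position $kL$, the marks are given by a translation-invariant local rule.

Let $W_0$ be the set of sequences marked at position $kL+1$. Every forward orbit meets $W_0\cup W_1$. Let $W$ consist of $W_1$ and of those points of $W_0$ whose next $L$ shifts avoid $W_1$. Every forward orbit meets $W$.

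Suppose that $w,\alpha w\in W$ with $1\le|\alpha|\le L$. If $\alpha w\notin W_1$, then $w\notin W_1$, so both points lie in $W_0$. This contradicts the spacing of the marks. Hence $\alpha w\in W_1$, so $w_1\cdots w_{2L}$ has a period $p\le L$ and $\alpha$ ends in $w_p$. If $q\le L$ is another period, then $w_p=w_{p+q}=w_q$. Take $\ell(w)=w_p$, or $\ell(w)=w_1$ if there is no such period.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $f$ be a generating flow on a branching system, and let $c_1,\dots,c_k\in M$. There is a section $Y$ such that, for every $y\in Y$, the set $\sigma_Y^{-1}(y)$ contains disjoint non-empty sets $J_1,\dots,J_k$ with $\sum_{x\in J_j}f(x)=c_j$.
\end{lemma}

\begin{proof}
The set $\Omega$ is a section on which $\sigma$ is onto. Inside $\Omega$, the terminal points and the points with at least two preimages form a section, by the branching condition. So we may assume that $\sigma$ is onto and that every non-terminal point has at least two preimages.

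Fix $x$. Choose a descendant $x'$ for which the finite set $A$ of values of $f$ on the descendants of $x'$ is minimal. Every descendant of $x'$ then has the same set of values. Hence $\Cone(x')$ contains pairwise incomparable vertices with any finite list of values from $A$. By Lemma \ref{lem:orbit}, $A$ generates $M$ as a group. Given $a\in A$, take incomparable vertices with values $f(x')$ and $a$. The flow equation gives $f(x')=f(x')+a+a'$, where $a'$ is a possibly empty sum of elements of $A$. Thus every element of $M$ is a non-empty sum of elements of $A$.

Represent the summands of all the $c_j$ by pairwise incomparable vertices, and descend to a common depth $N$. This gives disjoint non-empty subsets of $\sigma^{-N}(x)$ with sums $c_1,\dots,c_k$. The same holds for larger $N$ and for nearby $x$. By compactness, one $N$ works for all $x$.

Partition $U$ into finitely many clopen sets on which $\sigma$ is injective. Let $w(x)$ be the itinerary of $x$, continued by a new letter $\#$ once a terminal point is reached. Take $W$ from Lemma \ref{lem:marker} with $L=N+1$, and put $Y=w^{-1}(W)$. This is a section, because $W$ contains the fixed point $\#^\infty$. Every $y\in Y$ has a $\sigma$-preimage $y'$ whose first letter is not $\ell(w(y))$; for terminal $y$ the excluded letter is $\#$. No descendant of $y'$ at depth at most $N$ lies in $Y$. Take the subsets of $\sigma^{-N}(y')$ found above, and replace each of their points by its nearest descendants in $Y$.
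\end{proof}

Fix $v_0\in\mathsf V$, and define vectors in $\N^\E$ by
\[
c(e)=\sum_{t(e')=o(e)}i(e')e'-\bar e\quad(e\in\E),\qquad c(*)=\sum_{t(e')=v_0}i(e')e' .
\]
A \emph{derivation} from $a\in\E\cup\{*\}$ is a finite rooted labelled tree whose root is an internal node labelled $a$, and in which the labels of the children of an internal node labelled $a'$ add up to $c(a')$. Its \emph{yield} is the sum, in $\N^\E$, of the labels of its leaves. Expanding $e$ indefinitely produces the edges of $\T_{\tilde e}$, directed towards $\tilde e$. By Section \ref{ss:groups}, this infinite tree contains pairwise incomparable nodes with any finite list of labels from $\E$.

\begin{lemma}\label{lem:derive}
There is a subsemigroup $\Sigma\subseteq\N^\E\setminus\{0\}$ that maps onto $M$ and has the following property. If $y\in\Sigma$ and $a\in\E\cup\{*\}$ are equal in $M$, then $y$ is the yield of a derivation from $a$ in which every $e\in\E$ labels an internal node.
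\end{lemma}

\begin{proof}
In the free abelian group on $\E\cup\{*\}$ we have $c(e)-e=\rho_{o(e)}+(*-e-\bar e)$ and $c(*)-*=\rho_{v_0}$. By connectedness, these elements generate all the relations of $M$. Only the last one involves $*$. So the kernel of $\Z^\E\to M$ is the image of the map $\theta(n)=\sum_en_e(c(e)-e)$. Using a linear section of $\theta$, we find an integer $C$ with this property: whenever $0\ne y_0\in\N^\E$ equals $a$ in $M$, we have $y_0=c(a)+\theta(n)$ for some $n$ with all $|n_e|\le C\|y_0\|_1$.

For each $e$, choose a derivation from $e$ with more than $C$ internal nodes of each label in $\E$, and let $d_e$ be its yield. Let $\Sigma$ be the semigroup generated by the $d_e$. For any $e,e'$, some derivation from $e$ has two leaves labelled $e$ and $e'$. Hence $\E$ generates $M$ as a semigroup, and $\Sigma$ maps onto $M$. Suppose that $y=\sum_e(y_0)_ed_e$ equals $a$ in $M$. Then so does $y_0$, and the choice of the $d_e$ gives $y=c(a)+\theta(n)$ with all $n_e\ge1$.

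It remains to assemble a tree (cf.\ \cite{Es}). Take a root with labelled slots $c(a)$. For each $e$, take $n_e$ nodes labelled $e$, each with slots $c(e)$. There are $y_e+n_e$ slots labelled $e$, so the non-root nodes can be placed in distinct slots with matching labels. Do this so that the component of the root is as large as possible.

If that component has a slot labelled $e$, then it has a non-root node labelled $e$; otherwise we could move one into the slot. Consequently every label in $\E$ occurs among its slots. Any other component contains a cycle. Take a slot that holds a node of the cycle, and exchange its content with that of a slot with the same label in the root component. This splices the cycle into the root component, contradicting maximality. So we have a single tree, and its empty slots add up to $y$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $(Z,\tau)$ be a system with compact domain. Let $F\colon Z\to\E\cup\{*\}$ be continuous and equal to $*$ exactly at the terminal points, and suppose that $\tau_*F=c\circ F$ in $\N^\E$. Put $v(z)=o(F(z))$, with $o(*)=v_0$, and $Z_0=v^{-1}(v_0)$. Then $\Gamma$ realizes the amplification of the groupoid of $(Z,\tau)$ by $|\Gamma_{v_0}|1_{Z_0}$.
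\end{lemma}

\begin{proof}
Let $G$ be the groupoid of $(Z,\tau)$. Label $\epsilon_z$ by $F(z)$ and $\epsilon_z^{-1}$ by $\overline{F(z)}$. By hypothesis, there are label-preserving bijections $\beta_z$ from the arrows $\epsilon_{z'}^{\pm1}$ with range $z$ to the edges of $\T$ that end at the chosen lift $\tilde v(z)$. For non-terminal $z$, choose $\gamma_z\in\Gamma$ with
\[
\gamma_z\,\overline{\beta_z(\epsilon_z^{-1})}=\beta_{\tau z}(\epsilon_z).
\]
This is possible because both edges lift $F(z)$. With locally constant choices, $\kappa(\epsilon_z)=\gamma_z$ defines a continuous homomorphism $\kappa\colon G\to\Gamma$.

Consider the map $G^z\to\T$, $g\mapsto\kappa(g)\tilde v(s(g))$. It sends a neighbour $g\eta$ of $g$ to the origin of $\kappa(g)\beta_{s(g)}(\eta)$. It is thus a locally bijective map of trees, hence an isomorphism. In particular, $g\mapsto\kappa(g)\Gamma_{v_0}$ is a bijection from $G^z\cap s^{-1}(Z_0)$ onto $\Gamma/\Gamma_{v_0}$. Write the amplification as $\Gamma_{v_0}\times G|_{Z_0}\times\Gamma_{v_0}$. Then $(h,g,h')\mapsto h^{-1}\kappa(g)h'$ is a continuous homomorphism to $\Gamma$ that is bijective on every range fibre.
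\end{proof}

\begin{theorem}\label{thm:main}
Let $\lspace$ be a normal labelled space with compact tight spectrum, and let $\Gamma$ be a finitely generated group that is not virtually cyclic. Then $\Gamma$ realizes $\lspace$ if and only if the following conditions hold:
\begin{enumerate}
\item the alphabet is finite and the shift is branching;
\item $\Gamma$ is virtually free;
\item there is a generating flow $f\colon\mathsf T\to M$ with $u(f)=[1]$.
\end{enumerate}
In this case $C^*\lspace\cong C(\mathsf T)\rtimes\Gamma$, by an isomorphism fixing $C(\mathsf T)$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:nec}. Conversely, assume (1)--(3). For each of the finitely many values $m$ of $f$, fix $d(m)\in\Sigma$ representing $m$. Apply Lemma \ref{lem:rich} to a list that contains each $e\in\E$ sufficiently often. We obtain a section $Y$ in which every point has at least two preimages. Moreover, for non-terminal $y\in Y$ with $d(f(y))=e_1+\dots+e_k$, there is a partition
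\[
\sigma_Y^{-1}(y)=J_1(y)\sqcup\dots\sqcup J_k(y),\qquad J_j(y)\neq\emptyset,\qquad \sum_{x\in J_j(y)}f(x)=e_j .
\]
Indeed, the preimages left over by the lemma have total flow zero, so they can be added to $J_1(y)$. Since $[Y]\ge[Y\cap U]\ge2[Y]$, the type $[Y]$ is large.

For each non-terminal $y$, insert new points $(y,j)$ between $y$ and its preimages: map $J_j(y)$ to $(y,j)$, and map $(y,j)$ to $y$. Label $(y,j)$ by $e_j$, and label the terminal points by $*$. The flow extends to the enlarged system with value $e_j$ at $(y,j)$. Both $Y$ and the set $Y'$ of labelled points are sections of the enlarged system, and $[Y']\ge[Y]$.

In $Y'$, the preimages of $(y,j)$ are all the points $(x,j')$ with $x\in J_j(y)$. Their labels add up to $\sum_{x\in J_j(y)}d(f(x))$, which lies in $\Sigma$ and equals $e_j$ in $M$. Likewise, the labels of the preimages of a terminal point add up to an element of $\Sigma$ that equals $*$ in $M$. By Lemma \ref{lem:derive}, we can insert a derivation between each point of $Y'$ and its preimages. The result is a system $(Z,\tau)$ with a labelling $F$ as in Lemma \ref{lem:cover}, and $Y'$ is a section of it. Every inserted derivation has an internal node in $Z_0$, so $[Z_0]\ge[Y']$.

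In $P$ we have $\tau_*F-F=\rho_{v(\cdot)}$. Thus $F$ defines a flow on $Z$ that extends the flow on $Y'$, and Lemma \ref{lem:restrict} gives $z_{v_0}(f)=[Z_0]$. The large types $|\Gamma_{v_0}|[Z_0]$ and $[\mathsf T]$ have the same class $u(f)=[1]$, so they are equal by Lemma \ref{lem:large}. Hence $G$ is isomorphic to the amplification in Lemma \ref{lem:cover}.
\end{proof}

\section{Simple labelled space $C^*$-algebras}\label{s:simple}

In this section and the next, $C^*\lspace$ is unital, simple and purely infinite. Then $G$ is minimal and has no invariant probability measure. In particular, no amenable group realizes $G$. We translate Theorem \ref{thm:main} into $K$-theory.

\begin{lemma}\label{lem:pi}
There is a compact open set $K^+\subseteq U$ with $K^+\subseteq\sigma(K^+)$ on which $\sigma$ is not injective. If $\mathcal A$ is finite, then $U=X$ and the shift is branching.
\end{lemma}

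\begin{proof}
A probability measure that annihilates the range of $\partial$ is invariant. By the Hahn--Banach theorem, there is therefore a locally constant $h\in C_c(U,\mathbb R)$ with $\sigma_*h>h$ on all of $X$. If $h\le0$, a point $x\in U$ where $h$ is least would satisfy $h(\sigma x)<\sigma_*h(\sigma x)\le h(x)$, which is absurd. So $K^+=\{h>0\}$ is non-empty. Each of its points has a preimage in $K^+$, and a point where $h$ is greatest has two.

Let $\mathcal A$ be finite. The clopen set $X\setminus U$ gives a commutative corner of $C^*(G)$, so it is empty. The open set $\Omega=\bigcup_n\sigma^n(K^+)$ satisfies $\sigma(\Omega)=\Omega$. By minimality, the increasing sets $\sigma^{-m}(\Omega)$ cover $X$. Hence $\Omega=\sigma^m(X)$ for all large $m$, and $\Omega$ is compact. By Lemma \ref{lem:orbit} and minimality, every point of $\Omega$ has a descendant with two preimages in $K^+$. Its depth can be bounded by compactness, so the shift is branching.
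\end{proof}

Write $d(A)$ for the least number of generators of a finite abelian group $A$.

\begin{theorem}\label{thm:simple}
Let $C^*\lspace$ be unital, simple and purely infinite, with a finite alphabet. A group $\Gamma$ realizes $\lspace$ if and only if it is finitely generated, virtually free and not virtually cyclic, and there is a homomorphism $\varphi\colon\Delta\to K_0$ such that
\[
\varphi(\delta)=[1]\qquad\text{and}\qquad b+d(\ker\varphi)\le\rank K_1 .
\]
Here $\Delta$, $\delta$ and $b$ are the invariants of $\Gamma$ defined in Section \ref{ss:groups}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nec}, Theorem \ref{thm:main} and Lemma \ref{lem:pi}, we only need to decide when there is a generating flow with $u(f)=[1]$.

Since $U=X$, equation \eqref{eq:zeta} says that $\partial(\lambda F)=\sum_v\lambda(\rho_v)\zeta_v$ for all $\lambda\in\Hom(P,\Z)$. So $\varphi_f(\delta_v)=z_v(f)$ defines a homomorphism $\Delta\to K_0$ with $\varphi_f(\delta)=u(f)$. Every homomorphism $\varphi$ arises in this way: choose representatives $\zeta_v$ of $\varphi(\delta_v)$, and solve these equations for $\lambda$ in a basis. Adding an element of $K_1\otimes M$ to $f$ does not change $\varphi_f$.

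By minimality, $f$ takes all of its values on every orbit. So $f$ is generating if and only if, for every prime $p$, the linear map
\[
f_p\colon\Hom(M,\Z/p)\to\ker(\partial\otimes\Z/p),\qquad\chi\mapsto\chi\circ f,
\]
is injective. Write $M=\Z^b\oplus T$ with $T$ finite. The Bockstein map $\beta\colon\Hom(M,\Z/p)\to\Delta$ vanishes on $\Hom(\Z^b,\Z/p)$ and maps $\Hom(T,\Z/p)$ isomorphically onto the elements of $\Delta$ killed by $p$. The Bockstein map $\beta'\colon\ker(\partial\otimes\Z/p)\to K_0$ has kernel $K_1/pK_1$. Lifting $\chi$ to some $\lambda$ shows that $\beta'f_p=\varphi_f\beta$.

Hence $f_p$ maps $W_p=\ker(\varphi_f\beta)$ into $K_1/pK_1$, and $f_p$ is injective if and only if it is injective on $W_p$. We have $\max_p\dim W_p=b+d(\ker\varphi_f)$. This proves that the inequality is necessary.

Conversely, let $\varphi$ be as in the statement, put $d=d(\ker\varphi)$, and choose $f$ with $\varphi_f=\varphi$. Let $k_1,\dots,k_{b+d}$ be part of a basis of $K_1$. Replace the $\Z^b$-component of $f$ by $(k_1,\dots,k_b)$. By adding an element of $K_1\otimes T$, we can change the restriction of $f_p$ to $\Hom(T,\Z/p)$ by any linear map into $K_1/pK_1$, independently for the primes dividing $|T|$. Arrange in this way that $f_p$ embeds $W_p\cap\Hom(T,\Z/p)$ in the span of $k_{b+1},\dots,k_{b+d}$. Then every $f_p$ is injective.
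\end{proof}

\begin{corollary}\label{cor:exist}
Under the hypotheses of Theorem \ref{thm:simple}, the following hold.
\begin{enumerate}
\item Some group realizes $\lspace$ if and only if $[1]$ has finite order and either $K_1\ne0$ or $[1]\in2K_0$.
\item The free group $\F_n$, $2\le n<\infty$, realizes $\lspace$ if and only if either $[1]$ has order $n-1$ and $\rank K_1\ge n$, or $(n-1)[1]=0$ and $\rank K_1\ge n+1$.
\item The group $\mathrm{PSL}_2(\Z)$ realizes $\lspace$ if and only if $[1]=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $m\ge1$, the relations \eqref{eq:Delta} give
\[
(\Delta,\delta,b)=
\begin{cases}
(\Z/(n-1),\,1,\,n)&\text{for }\F_n,\\
(\Z/m,\,2,\,0)&\text{for }\Z/2*\Z/(m+2),\\
(\Z/m,\,1,\,1)&\text{for }\Z*\Z/(m+1).
\end{cases}
\]
This proves (2) and (3). It also proves sufficiency in (1). If $[1]=2z$, use the second line with $m$ the order of $z$. If $K_1\ne0$, use the third line with $m$ the order of $[1]$.

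Suppose that some $\Gamma$ realizes $\lspace$. Then $[1]=\varphi(\delta)$ has finite order. Assume that $K_1=0$ and $[1]\notin2K_0$. Then $b=0$ and every $|\Gamma_v|$ is odd. So every $i(e)$ is odd, and $\varphi(\delta_v)\equiv[1]$ modulo $2K_0$. The last relation in \eqref{eq:Delta} gives $(|\mathsf V|-|\E^+|)[1]\in2K_0$. This is a contradiction, because $|\mathsf V|-|\E^+|=1$.
\end{proof}

\section{Infinite alphabets}\label{s:infinite}

We keep the assumptions of Section \ref{s:simple}, and suppose that $\mathcal A$ is countably infinite and $\mathcal B$ is countable. A realizing group is then countable, non-amenable and not finitely generated. We first restrict its structure.

\begin{lemma}\label{lem:tree}
A group $\Gamma$ that realizes $G$ acts on a tree with finite stabilizers.
\end{lemma}

\begin{proof}
Define $w(\gamma)\colon X\to G$ as follows. Let $w(1)(x)=x$. For $\gamma\ne1$, let $w(\gamma)(x)$ be the neighbour of $x$ in $G^x$ that lies in the direction of the arrow with $\kappa$-value $\gamma$. For $h\ne1$, we have $w(\gamma)\ne w(\gamma h)$ if and only if $\gamma^{-1}=\kappa(g)$ for a vertex $g$ on a geodesic from a unit to an arrow of $\kappa^{-1}(h)$. These vertices form a compact set. So each right translate of $w$ differs from $w$ at only finitely many points.

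The almost stability theorem \cite[Theorem III.8.5]{DD} says that the functions differing from such a $w$ at finitely many points are the vertices of a $\Gamma$-tree. Let $H$ fix a function that agrees with $w$ off a finite set $J$. Consider the subtree of $G^x$ spanned by $\kappa^{-1}(H)\cap G^x$. It is locally finite, since $w$ takes finitely many values on each coset $\gamma H$. A vertex $g$ between $x$ and the arrow with value $h\in H\setminus\{1\}$ satisfies $\kappa(g)^{-1}\in J\cup Jh^{-1}$, so the subtree is bounded. Hence $H$ is finite.
\end{proof}

Such a group is the fundamental group of a countable graph of finite groups \cite{DD}. Start from an additional trivial vertex group and add the edges one at a time, collapsing those that do not enlarge the group. This expresses $\Gamma$ as the union of a \emph{tower} $1=\Gamma_0<\Gamma_1<\cdots$. By this we mean that there are finite groups $H_v\le\Gamma_v$, indexed by a set $I$ with $0\in I\subseteq\N$, and for each $n\ge1$ a subgroup $C_n\le H_{o(n)}$ with $o(n)<n$, such that one of the following holds:
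\begin{enumerate}
\item[(a)] $n\in I$ and $\Gamma_n=\Gamma_{n-1}*_{C_n}H_n$ with $C_n\ne H_n$. We put $t(n)=n$ and $C_n'=C_n$.
\item[(b)] $n\notin I$ and $\Gamma_n$ is the HNN extension of $\Gamma_{n-1}$ that conjugates $C_n$ onto a subgroup $C_n'\le H_{t(n)}$, where $t(n)<n$.
\end{enumerate}
For $\zeta_v\in C(X,\Z)$ and $h_n\in C_c(U,\Z)$, consider the equations
\begin{equation}\label{eq:tower}
\zeta_0=1,\qquad\partial h_n=[H_{t(n)}:C_n']\,\zeta_{t(n)}-[H_{o(n)}:C_n]\,\zeta_{o(n)}\quad(n\ge1).
\end{equation}
Regard $h=(h_n)$ as a map from $U$ to $\Pi=\prod_{n\ge1}\Z$, with the product topology. Let $\Pi_l$ be the subgroup on which the first $l$ coordinates vanish. For compact open $K\subseteq U$, let $\Lambda_K$ be the closed subgroup generated by $h(U\setminus K)$. Call a solution of \eqref{eq:tower} \emph{proper} if $\Lambda_\emptyset=\Pi$ and every $\Lambda_K$ is open. We shall show that $\Gamma$ realizes $G$ exactly when there is a proper solution.

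\subsection{Changes of basis}
Counting letters with signs identifies the group of $1$-chains of $G$ modulo boundaries with $C_c(B,\Z)$, for any basis $B$. Under this identification $\partial=r_*-s_*$. We regard the $h_n$ as chains, so that they can be expanded in any basis. All subgroupoids are understood to contain $X$.

Let $G(K)$ be generated by the arrows $\epsilon_x$ with $x\in K$. On finitely many functions, a homomorphism $\lambda\colon C_c(U\setminus K,\Z)\to\Z$ agrees with an integer combination of evaluations. Hence $\Lambda_K$ is the closure of the set of vectors $(\lambda(h_n))_n$, where $\lambda$ ranges over the integer-valued homomorphisms that vanish on the chains of $G(K)$. In particular, $\Lambda_K$ depends only on $G(K)$.

Let $R\subseteq B$ be compact open, and let $G'$ be generated by $B\setminus R$. Multiplying the elements of $R$ on either side by continuously varying arrows of $G'$ gives a new basis. We call this \emph{sliding} $R$. By sliding, $r_*1_R$ and $s_*1_R$ can be replaced by any functions of the same types in $G'$. The coefficients of a chain on $R$ do not change. If only ranges are moved, the basis of a system becomes the basis of another system with the same domain and the same groupoid. We again call its map $\sigma$.

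A \emph{frame} consists of a clopen set $Q$, two continuous right inverses $a,a'\colon Q\to Q$ of its first return map with disjoint images, and a compact open set $K^*\subseteq U$. We require that $K^*$ contains the return paths of $a$ and $a'$, and that $Q$ meets every orbit of $G(K^*)$. Then $[Q]$ is large in $G(K^*)$. By Lemma \ref{lem:orbit} and minimality, every point of $Q$ has a dense set of descendants. This remains true after slides of ranges that do not move $K^*$.

Frames exist. Let $Q$ be the set of points with at least two preimages in the set $K^+$ of Lemma \ref{lem:pi}. By Lemma \ref{lem:orbit}, from each of two such preimages we can descend until we first reach $Q$. Locally constant choices define $a$ and $a'$, and any sufficiently large $K^*$ completes the frame.

\begin{lemma}\label{lem:slide}
Fix a frame and a proper solution. Let $K^*\subseteq K\subseteq L\subseteq U$ be compact open, let $l\ge1$, and let $m_1,\dots,m_k\in\Lambda_K$. There is a compact open $K''\supseteq K$ with $\Lambda_{L\cup K''}=\Lambda_L$ and the following property. After slides of ranges inside $G(K'')$ that do not move $K$, there are disjoint compact open sets $R_1,\dots,R_k\subseteq K''\setminus K$ such that $h\equiv m_i$ modulo $\Pi_l$ on $R_i$, and $\sigma_*1_{R_i}$ is large in $G(K^*)$.
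\end{lemma}

\begin{proof}
Choose finitely many non-empty open sets $O_j\subseteq U\setminus K$ on which $h$ is constant modulo $\Pi_l$, so that each $m_i$ is an integer combination of these constants. Since $U$ is not compact, we may assume that the constants for $O_1,\dots,O_k$ are zero. For $x\in Q$, choose a descendant $y_j(x)\in O_j$ of $a'a^j(x)$, along locally constant paths. These give pairwise incomparable vertices of $\Cone(x)$. Let $N$ bound their depths, and let $K'$ be the union of $K$ and all the paths from $y_j(x)$ to $x$, with their last points omitted.

As $\Lambda_{L\cup K'}$ is open, it generates $\Lambda_L$ together with $h(W)$ for some finite set $W\subseteq U\setminus L$. For a word $\omega$ in $a$ and $a'$, put $Q'=a^Na'\omega(Q)$. Then $[Q']=[Q]$ in $G(K^*)$. The word $a^Na'$ does not overlap itself, so $Q'\cap\sigma^{-n}(Q')=\emptyset$ for $1\le n\le N$. Different words $\omega$ of the same length give disjoint sets. We may therefore assume that $Q'$ misses $\sigma^n(W)$ for all $n\le N$.

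Define $K''$ like $K'$, using only the points $x\in Q'$. It misses $W$, so $\Lambda_{L\cup K''}=\Lambda_L$. The depth-$N$ parts of the cones over $Q'$ embed disjointly in $X$. Hence the sets $R_j=y_j(Q')$ are disjoint, and no chosen path passes through any of them after its first point. Slide each $R_j$ along its paths, so that $\sigma y_j(x)=x$. Now every $\sigma_*1_{R_j}=1_{Q'}$ is large in $G(K^*)$.

By largeness, we can slide disjoint parts of the sets $R_j$, $j>k$, along $G(K^*)$ so as to bring any prescribed number of them to either end of every arrow of $R_1,\dots,R_k$. Sliding one of them across such an arrow adds or subtracts its value of $h$, according to the direction. In this way the value on $R_i$ becomes $m_i$ modulo $\Pi_l$.
\end{proof}

\begin{lemma}\label{lem:reservoir}
Given a proper solution, $G$ has a basis $L_0\sqcup\bigsqcup_{n\ge1}(R_n^+\sqcup R_n^-)$ with the following properties. The set $L_0$ is a countable disjoint union of compact open sets, and each $R_n^\pm$ is compact open. On $R_n^\pm$ we have $h_n=\pm1$ and $h_i=0$ for $i<n$. Each $r_*1_{R_n^\pm}$ is large in the groupoid generated by $L_0$.
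\end{lemma}

\begin{proof}
We first arrange that $\Lambda_{K^*}=\Pi$. Apply Lemma \ref{lem:slide} with $K=L=K^*$, with $\Pi_l\subseteq\Lambda_{K^*}$, and with $m_1=0$. Slide $R_1$ along $G(K^*)$ so that $\sigma_*1_{R_1}\ge2$. Two disjoint sections $X\to R_1$ of $\sigma$ give a new frame, with $Q=X$ and $K^*=R_1$. Since $h(R_1)\subseteq\Pi_l\subseteq\Lambda_{K''}\subseteq\Lambda_{R_1}$, we have $\Lambda_{R_1}=\Pi$.

Suppose that a compact open set $K^{(j)}\supseteq K^*$ satisfies $\Lambda_{K^{(j)}}=\Pi_{n_j}$ and contains the sets $R_n^\pm$ for $n\le n_j$. We begin with $K^{(0)}=K^*$ and $n_0=0$. The arrows of $K^{(j)}$ will never be moved again. Since $h_1,\dots,h_{n_j}$ are supported on them, these functions will not change.

Take any compact open $K\supseteq K^{(j)}$, and choose $n>n_j$ with $\Pi_n\subseteq\Lambda_K$. Let $L$ be the union of $K$ and the supports of $h_1,\dots,h_n$. Choose $l>n$ with $\Pi_l\subseteq\Lambda_L$. Apply Lemma \ref{lem:slide} to $K$, $L$, $l$ and the standard basis vectors $\mathbf e_{n+1},\dots,\mathbf e_l$. Let $L'$ be the union of $K$ and the supports of $h_1,\dots,h_n$ in the new basis. It lies in $L\cup K''$ and misses the new sets $R_i$. Hence $\Lambda_{L'}=\Pi_n$.

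Apply Lemma \ref{lem:slide} again, now to $K^{(j)}$, $L'$, $n$ and the vectors $\pm\mathbf e_i$ with $n_j<i\le n$. This produces the sets $R_i^\pm$ and a new $K''$. Put $K^{(j+1)}=L'\cup K''$ and $n_{j+1}=n$. Then $\Lambda_{K^{(j+1)}}=\Pi_n$, and $G(K^{(j+1)})$ contains the groupoid $G(K)$ with which this step began. Choose the sets $K$ so that these groupoids exhaust $G$. The arrows of $\bigcup_jK^{(j)}$ then form the required basis.
\end{proof}

\subsection{Building the action}
The next lemma adapts the paradoxical tower argument of \cite{GGKN}.

\begin{lemma}\label{lem:domain}
Let $\Gamma'$ be as in Section \ref{ss:groups}, and suppose that $X\rtimes\Gamma'$ is an open subgroupoid of $G$. Then a clopen fundamental domain $D_C$ of any finite subgroup $C\le\Gamma'$ is large in $X\rtimes\Gamma'$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $\T$. It is the pointwise stabilizer of every large enough ball. So an element outside $N$ fixes no half-tree, and hence no non-empty open set of ends, pointwise. For each $k$ we can therefore find half-trees $W_1,\dots,W_k$ such that, for $c\in C$, the set $cW_i$ meets $W_j$ only if $i=j$ and $c\in N$. Choose $\gamma_i\in\Gamma'$ so that the half-trees $\gamma_i^{-1}(\T\setminus W_i)$ are disjoint.

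The groupoid $G$ is amenable \cite{Re1}, and hence so is the action of $\Gamma'$. Thus there are probability measures $\mu_x$ on the vertices of $\T$, locally constant in $x$, with $\|\mu_{\gamma x}-\gamma\mu_x\|_1<1/10$ for $\gamma\in C\cup\{\gamma_1,\dots,\gamma_k\}$. Put $A_i=\{x:\mu_x(W_i)>3/5\}$. Again $cA_i$ meets $A_j$ only if $i=j$ and $c\in N$. For each $x$, all but at most four of the disjoint half-trees have $\mu_x$-measure less than $1/4$. So $\gamma_ix\in A_i$ for at least $k-4$ indices $i$.

Since $N$ is normal, the map $(x,i)\mapsto C\gamma_ix$ is injective on the pairs with $x\in D_N$ and $\gamma_ix\in A_i$. Hence $(k-4)[D_N]\le[D_C]$ for every $k$. Finally, $[X]=|N|[D_N]$.
\end{proof}

We describe one step of a tower in terms of bases. Suppose that $\Gamma_{n-1}$ acts on $X$, with finite subgroups acting freely. In case (b), put $p_s=1_{D_{C_n}}$ and $p_r=1_{D_{C_n'}}$. In case (a), choose a clopen set $D\subseteq D_{C_n}$ and put
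\[
p_s=1_{D_{C_n}\setminus D},\qquad p_r=([H_n:C_n]-1)1_D .
\]
Freely adjoin to $X\rtimes\Gamma_{n-1}$ a compact open set of arrows $B_n$ with
\begin{equation}\label{eq:pattern}
s_*1_{B_n}=p_s,\qquad r_*1_{B_n}=p_r .
\end{equation}
The result is $X\rtimes\Gamma_n$, for an extension of the action. Indeed, in case (b) the bisection $B_n$ extends uniquely to a stable letter that intertwines the actions of $C_n$ and $C'_n$. In case (a), split $B_n$ into $[H_n:C_n]-1$ bisections with range $D$. Matching these with the non-trivial cosets of $C_n$ identifies the $C_n$-space $X$ with $H_n\times D$. It also identifies the groupoid generated by $X\rtimes C_n$ and $B_n$ with $X\rtimes H_n$. In both cases the claim follows from the universal property of $\Gamma_n$. Conversely, every action of $\Gamma_n$ in which finite subgroups act freely arises in this way, with $D$ a fundamental domain for $H_n$ in case (a).

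\begin{theorem}\label{thm:infinite}
Let $C^*\lspace$ be unital, simple and purely infinite, with $\mathcal A$ countably infinite and $\mathcal B$ countable. A group $\Gamma$ realizes $\lspace$ if and only if it is non-amenable and is the union of a tower for which \eqref{eq:tower} has a proper solution. In that case every tower for $\Gamma$ has a proper solution.
\end{theorem}

\begin{proof}
Suppose that $G=X\rtimes\Gamma$. A tower exists by Lemma \ref{lem:tree}. Any tower gives a basis $\bigsqcup_nB_n$ satisfying \eqref{eq:pattern}. Put $\zeta_v=1_{D_{H_v}}$. Then \eqref{eq:tower} is solved by $h_n=1_{B_n}+h_n'$, for a suitable chain $h'_n$ of $X\rtimes\Gamma_{n-1}$. Suppose that $G(K)\subseteq X\rtimes\Gamma_l$ and $n>l$. Evaluation at an arrow of $B_n$ gives an element of $\Lambda_K$ that is congruent to $\mathbf e_n$ modulo $\Pi_n$. Hence $\Pi_l\subseteq\Lambda_K$, and the solution is proper.

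Conversely, take the basis of Lemma \ref{lem:reservoir}. Put $O_n=R_n^+\sqcup(R_n^-)^{-1}$, and let $G_n$ be generated by $L_0,O_1,\dots,O_n$. Then $h_n-1_{O_n}$ is a chain of $G_{n-1}$. We construct inductively a basis $B_1\sqcup\dots\sqcup B_n\sqcup L_n$ of $G_n$ such that $B_1,\dots,B_n$ generate $X\rtimes\Gamma_n$. We also require that, for $v\le n$ in $I$, the fundamental domain $D_{H_v}$ is large in $G_n$ and has class $[\zeta_v]$ in $H_0(G_n)$. These conditions hold for $n=0$.

At step $n$, let $A\subseteq L_{n-1}$ be compact open, with $A=\emptyset$ if $\Gamma_{n-1}$ is amenable. The domains $D_{C_n}$ and $D_{C'_n}$ are large in $G_{n-1}$. If $A\ne\emptyset$, they are large in $X\rtimes\Gamma_{n-1}$ by Lemma \ref{lem:domain}. Slide $A$ along $X\rtimes\Gamma_{n-1}$ so that it becomes a bisection with source in $D_{C_n}$ and range in $D_{C_n'}$, leaving large complements. In case (a), make the source and range disjoint, with a large common complement in $D_{C_n}$. In that case Lemma \ref{lem:large} lets us split the complement into two large sets, one of which forms, together with $r(A)$, a set $D$ of class $[\zeta_n]$.

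In both cases $p_s-s_*1_A$ and $p_r-r_*1_A$ are non-negative and large in $G_{n-1}$. By \eqref{eq:tower},
\[
[p_r-p_s]=[\partial h_n]=[r_*1_{O_n}-s_*1_{O_n}]\qquad\text{in }H_0(G_{n-1}).
\]
Use Lemma \ref{lem:large} to choose a compact open set $R^+\subseteq R_n^+$ such that $r_*1_{R^+}$ is large and $R=R^+\sqcup(R_n^-)^{-1}$ satisfies $[r_*1_R]=[p_r-r_*1_A]$ in $H_0(G_{n-1})$. Let $G'$ be generated by $G_{n-1}$ and $O_n\setminus R$. The displayed equation gives $[s_*1_R]=[p_s-s_*1_A]$ in $H_0(G')$. All four functions are large in $G'$, so these are equalities of types. We can therefore slide $R$ so that $B_n=A\sqcup R$ satisfies \eqref{eq:pattern}. Put $L_n=(L_{n-1}\setminus A)\sqcup(O_n\setminus R)$. This completes the step.

The set $L_0$ and the sets $O_n\setminus R$ consist of countably many compact open pieces in all. Since $\Gamma_n$ is non-amenable for large $n$, each piece can serve as $A$ at some step. It is slid only along $X\rtimes\Gamma_{n-1}$, so the original piece lies in $X\rtimes\Gamma_n$. Hence $X\rtimes\Gamma$ contains every $G_n$, and it equals $G$.
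\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:infinite}, a torsion-free group $\Gamma$ realizes $\lspace$ if and only if $\Gamma\cong\F_\infty$ and, for every compact $K\subseteq U$, there is an element of $K_1$ whose values outside $K$ generate $\Z$.
\end{corollary}

\begin{proof}
A torsion-free tower has only steps of type (b), with trivial finite groups. So $\Gamma\cong\F_\infty$, and \eqref{eq:tower} says that $h_n\in K_1$. If the solution is proper, then $h_n$ has the required property for all large $n$. Conversely, choose $h_n$ inductively so that its values generate $\Z$ outside a compact open set that contains the supports of $h_1,\dots,h_{n-1}$ and the first $n$ sets $V_a$. This solution is proper.
\end{proof}

\section{Subshifts and Cuntz algebras}\label{s:examples}

The $C^*$-algebra of a one-sided subshift comes from a normal labelled space with a finite alphabet and compact tight spectrum \cite[Section 7]{CW}. Theorem \ref{thm:main} therefore applies to every subshift.

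For an irreducible zero-one matrix $A$ that is not a permutation matrix, we have $K_0=\operatorname{coker}(1-A^t)$, $K_1=\ker(1-A^t)$ and $[1]=[(1,\dots,1)]$. By Corollary \ref{cor:exist}, the groupoid of $\mathcal O_A$ is a global transformation groupoid if and only if $[1]$ has finite order and either $\det(1-A)=0$ or $[1]$ is divisible by $2$. The sign of $\det(1-A)$ is an invariant of the groupoid \cite{MM}, but it has no effect on the list of realizing groups.

For the full shift on $n\ge2$ letters, $(K_0,[1],K_1)=(\Z/(n-1),1,0)$. By Theorem \ref{thm:simple}, the realizing groups are the groups of Section \ref{ss:groups} with $b=0$ and $(\Delta,\delta)\cong(\Z/(n-1),1)$. For even $n$ these include $\Z/2*\Z/(n+1)$, in agreement with \cite{Sp}. For odd $n$ there are none.

Finally, the groupoid of $\mathcal O_\infty$ has $(K_0,[1],K_1)=(\Z,1,0)$. Suppose that some tower had a proper solution. A first step of type (a) would make $[1]$ divisible by $|H_1|>1$, and a first step of type (b) would give $0\neq h_1\in K_1$. By Theorem \ref{thm:infinite}, no group realizes this groupoid.

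\end{document}
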